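\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper,margin=0.9in]{geometry}

\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\pf}{\medskip\noindent\textbf{Proof.}~}
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\GBT}{\mathsf{GBT}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\REF}{\mathsf{REF}}
\newcommand{\GRef}{\mathsf{GRef}}
\newcommand{\Coll}{\mathsf{Coll}(\mathsf{T})}
\newcommand{\IR}{\mathsf{Int}\text{-}\mathsf{Repl}}
\newcommand{\EA}{\mathrm{I}\Delta_0+\mathsf{Exp}}
\newcommand{\SEA}{\mathrm{I}\Delta_0+\mathsf{Supexp}}
\newcommand{\Ls}{\mathcal{L}_{\mathrm{set}}}
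\newcommand{\Sent}{\mathrm{Sent}^{+}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\val}[1]{[\![#1]\!]}

\begin{document}
\title{Tarskian truth over set theory by finitary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Enayat proved that the set-theoretical consequences of the truth
theory $\CT_*[\ZFC]$ are axiomatized by finitely iterated reflection, and that
$\CT^-[\ZF]+\Coll$ is conservative over $\ZF$. The first proof needs choice in
the base theory, and the second needs uncountable models. We remove both
requirements and combine the two theorems. Our results answer the six
questions in his paper.\medskip

\noindent\textbf{Theorem A.} \emph{Let $\UU$ be a recursively axiomatized
extension of $\KP$. The following theories prove the same sentences of set
theory, verifiably in $\SEA$:}\smallskip

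\noindent\textbf{(a)} $\REF^\omega(\UU)$.

\noindent\textbf{(b)} $\CT_*[\UU]$.

\noindent\textbf{(c)} $\CT_*[\UU]+\GRef_\T$.

\noindent\textbf{(d)} $\CT_*[\UU]+\GRef_\T+\Coll$, \emph{provided that $\UU$
extends $\ZF$.}\smallskip

\noindent Here $\CT_*[\UU]$ is compositional truth with the axiom that every
theorem of $\UU$ is true, $\GRef_\T$ says that truth is closed under deduction,
and $\Coll$ is collection for all formulae involving the truth
predicate.\medskip

\noindent\textbf{Theorem B.} \emph{$\SEA$ proves that $\CT^-[\ZF]+\IR+\Coll$ is
conservative over $\ZF$. If $\ZF$ is consistent, then $\CT^-[\ZF]+\Coll$ is not
interpretable in $\ZF$, it has non-elementary speed-up over $\ZF$, and its
conservativity is unprovable in $\EA$.}\medskip

\noindent\textbf{Theorem C.} \emph{If $\CT_*[\ZF]+[\mathrm{Th}(\V,\in)\in\V]$ is
consistent, then it does not prove that $\ZF$ has a well-founded model.}
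\end{abstract}
\maketitle

\sect{1.~INTRODUCTION}

For a set theory $\UU$, let $\CT^-[\UU]$ consist of $\UU$ and Tarski's
compositional clauses for a new predicate $\T$, with no scheme extended to $\T$.
We ask what can be proved about sets when reflection and collection principles
for $\T$ are added, and how strong a metatheory is needed to find out.

In arithmetic, Kotlarski \cite{Ko} identified the consequences of ``all
theorems of $\mathsf{PA}$ are true'' by means of finitely iterated
$\omega$-logic; they are axiomatized by $\omega$ iterations of uniform
reflection. Other proofs are due to Beklemishev and Pakhomov \cite{BP} and to
\L e\l yk \cite{Le}. Enayat \cite[Theorem 8.8]{E} transferred \L e\l yk's proof to
$\ZFC$. His argument applies the completeness theorem to class-sized theories
after forcing a global well-ordering. He noted that it also covers extensions
of $\KP+\mathsf{V=L}$, and asked whether the theorem holds for $\ZF$ and whether
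it has a proof-theoretic demonstration \cite[Questions 11.1, 11.2]{E}.
Theorem A gives positive answers, for every base theory extending $\KP$.

The conservativity of $\CT^-$ has a flexible model-theoretic proof by Enayat
and Visser \cite{EV} and a finitary one by Leigh \cite{Lei}. Wcis\l o \cite{W}
showed that full collection can be added conservatively over $\mathsf{PA}$, and
Enayat \cite[Theorem D]{E} did the same over $\ZF$. Enayat's proof obtains
collection from the regularity of $\aleph_1$. He therefore asked whether the
result is provable in $\mathsf{PA}$, whether $\CT^-[\ZF]+\Coll$ is interpretable
in $\ZF$, and whether it has superpolynomial speed-up
\cite[Questions 11.4--11.6]{E}. (Pakhomov \cite{Pa} raises similar questions
about an $\omega_1$-chain argument in second order arithmetic.) By Theorem B the
answers are yes, no, and yes. The main new ingredient is a forcing
interpretation in which the homogeneity of the rational order does the work of
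the regularity of $\aleph_1$.

Finally, $\CT_*[\ZF]$ with $\Delta_0$-separation for $\T$ proves that $\ZF$ has a
well-founded model \cite[Theorem 9.7]{E}. Question 11.3 of \cite{E} asks whether
it is enough to assume that the true constant-free sentences form a set.
Theorem C says that it is not. The plan of the paper is this:

\begin{itemize}
\item Section 2 fixes notation and proves a consequence of Herbrand's theorem
that is used twice.
\item Section 3 treats parts (a)--(c) of Theorem A.
\item Section 4 relates truth to the class theory $\GB$ and proves the negative
assertions of Theorem B.
\item Section 5 presents the forcing interpretation and completes Theorems A
and B.
\item Section 6 proves a strong form of Theorem C, and Section 7 lists two
questions.
\end{itemize}

\sect{2.~PRELIMINARIES}

\hd{2.1.~Definitions and Conventions.} Our notation follows \cite{E}.
Metatheoretic numbers form $\mathbb N$, and the numbers of an object theory form
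$\omega$.

\begin{enumerate}
\item[\textbf{(a)}] $\Ls=\{=,\in\}$. $\KP$ is Kripke--Platek set theory with
$\Pi_1$-foundation and without infinity. It proves $\Sigma_1$-induction, and we
fix a finite axiomatization of it. The letters $\UU,\WW$ denote $\Ls$-theories
that prove $\KP$ and whose axioms are given by a Kalm\'ar elementary formula.
By Craig's trick this covers all recursively axiomatized extensions of $\KP$.
``$\UU$ extends $\ZF$'' means that, verifiably in $\EA$, the axioms of $\UU$
include those of $\ZF$.

\item[\textbf{(b)}] Within $\KP$, each set $a$ has a constant $\dot a$, and
$\Sent$ is the class of sentences built from $\Ls$ and these constants with
$\neg,\vee,\exists$. The axioms $\CT^-$ say that $\T\subseteq\Sent$, that $\T$ is
correct on atomic sentences and commutes with $\neg$ and $\vee$, and that
$\T(\exists v\,\psi)\leftrightarrow\exists x\,\T(\psi(\dot x))$. They yield
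$\T(\varphi(\dot x_1,\dots,\dot x_k))\leftrightarrow\varphi(x_1,\dots,x_k)$ for each
standard $\Ls$-formula $\varphi$.

\item[\textbf{(c)}] $\True_n$ is the usual $\Ls$-formula defining the true
members of $\Sent$ of depth at most $n$. Its Tarski biconditionals are provable
in $\KP$, verifiably in $\KP$. For $n\in\mathbb N$, $\CT^-[\KP]$ proves
$\True_n\subseteq\T$. We write $\Box^\UU_n\sigma$ for ``$\sigma\in\Sent$ is
derivable from axioms of $\UU$ and sentences satisfying $\True_n$''.

\item[\textbf{(d)}] $\REF(\UU)$ is $\UU$ together with the \emph{reflection
axioms} $\forall x\,(\Box^\UU_n\varphi(\dot x)\to\varphi(x))$, for all $n$ and all
unary $\Ls$-formulae $\varphi$. Put $\REF^0(\UU)=\UU$,
$\REF^{j+1}(\UU)=\REF(\REF^j(\UU))$, and $\REF^\omega(\UU)=\bigcup_j\REF^j(\UU)$.

\item[\textbf{(e)}] $\GRef_\UU$ says that every member of $\Sent$ derivable from
$\UU$ is true, and $\CT_*[\UU]=\CT^-[\UU]+\GRef_\UU$. $\GRef_\T$ says that every
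sentence derivable from true sentences is true. $\IR$ says that all replacement
axioms are true. $\Coll$ and $\mathsf{Ind}(\T)$ are the schemes of collection and
of induction on $\omega$ for all $\Ls(\T)$-formulae.
\end{enumerate}

\hd{2.2.~Basic Facts.} Code tuples by nested pairs, and write $\bar d$ for the
canonical constant-free description of a hereditarily finite set $d$. Fix
$c\in\mathbb N$, $c\ge2$, bounding the depths of the formulae $x=\varnothing$,
$x=y\cup\{z\}$, and $x=\langle y,z\rangle$. Then $\KP$ proves the following.

\begin{enumerate}
\item[(S1)] $\Box^\KP_c(\dot d=\bar d)$ for every hereditarily finite $d$.
\item[(S2)] For each constant-free $\chi(v,w_1,\dots,w_k)$ there is a
constant-free unary $\chi^\flat$ such that, for every tuple
$a=\langle a_1,\dots,a_k\rangle$,
\[
\Box^\KP_c\ \forall v\,\bigl(\chi^\flat(\langle v,\dot a\rangle)\leftrightarrow
\chi(v,\dot a_1,\dots,\dot a_k)\bigr).
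\]
\end{enumerate}

\noindent For (S1), use as premises the steps of a construction of $d$ by
adjunctions. For (S2), let $\chi^\flat(z)$ be
$\exists v\,\exists\vec w\,(z=\langle v,\langle\vec w\rangle\rangle\wedge\chi)$, and use
as premises the steps of the construction of $a$ by pairing.

\hd{2.3.~Definition.}
$\CT^+[\UU]:=\CT^-[\UU]+\forall\sigma\,(\Box^\UU_c\sigma\to\T(\sigma))$.

\medskip\noindent The next proof uses a disjunction of the kind found in
\cite{EP} and \cite[Section 6]{E}.

\hd{2.4.~Lemma.} \emph{$\CT^+[\UU]$ is deductively equivalent to
$\CT_*[\UU]+\GRef_\T$.}

\pf The second theory proves the first because $\True_c\subseteq\T$. Conversely,
work in $\CT^+[\UU]$ and let $\tau$ be derivable from true sentences
$\sigma_0,\dots,\sigma_{k-1}$. Put
\[
\xi:=\forall v\in\dot k\ \bigvee_{i<k}(v=\dot i\wedge\sigma_i).
\]
For $j<k$, the instance of the disjunction at $\dot j$ follows logically from
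the single true sentence $\sigma_j$, so it is true. Hence $\T(\xi)$. Each
$\sigma_j$ follows from $\xi$ and the sentences $\dot j\in\dot k$ and
$\dot j\ne\dot i$ ($i\neq j$), which satisfy $\True_c$. Thus
$\Box^\UU_c(\xi\to\tau)$, and $\T(\tau)$ follows.\done

\hd{2.5.~Remark.} According to \cite[Theorem 6.12]{E}, $\CT_*[\ZF]$ already
proves $\GRef_\T$. We keep the two theories apart, because the step
$(d)\Rightarrow(e)$ of \cite[Theorem 6.10]{E} appears to use inequalities between
constants, and these are not derivable from $\ZF$ alone. We prove the lower bound
of Theorem A for $\CT_*$ and the upper bound for $\CT^+$, so nothing below depends
on this point.

\medskip\noindent We shall need an effective form of Svenonius's description
\cite{Sv} of the first order consequences of a $\Sigma^1_1$-sentence by finite
games. Let $\theta(z_1,z_2,z_3)$ be a formula of a possibly many-sorted language
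$\mathcal L$, where each $z_i$ is a pair of variables $(x_i,y_i)$. For a new binary
predicate $P$, put
\begin{align*}
A_\theta&:=\forall x\,\exists y\,P(x,y)\ \wedge\ \forall z_1z_2z_3\,
\bigl(P(z_1)\wedge P(z_2)\wedge P(z_3)\to\theta(z_1,z_2,z_3)\bigr),\\
\Gamma^\theta_n&:=\forall x_1\exists y_1\cdots\forall x_n\exists y_n
\bigwedge_{i,j,k\le n}\theta(z_i,z_j,z_k).
\end{align*}

\hd{2.6.~Lemma} ($\SEA$). \emph{An $\mathcal L$-sentence $\sigma$ derivable from
$A_\theta$ is derivable from some $\Gamma^\theta_n$.}

\pf Cut elimination, and hence Herbrand's theorem and the elimination of Skolem
functions, are available in $\SEA$; see \cite[Section V.5]{HP}.

Replacing $P(x,y)$ in the given derivation by
$\exists x'y'(x=x'\wedge y=y'\wedge P(x',y'))$ removes the need for an equality
axiom for $P$. So $A_\theta\wedge\tau$ is refutable in logic without equality, where
$\tau$ is the conjunction of $\neg\sigma$ and equality axioms for $\mathcal L$. We
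may take $\theta$ to be atomic by adding a definition to $\tau$. Skolemize $\tau$,
and use a new symbol $f$ to Skolemize $\forall x\exists y\,P(x,y)$. Herbrand's
theorem gives a finite, propositionally inconsistent set $H$ of closed instances.

List the terms occurring in $H$ that begin with $f$ as $f(t_1),\dots,f(t_n)$, in
order of length. Let $g_1,\dots,g_n$ be Skolem symbols for $\Gamma_n^\theta$. Define
$t\mapsto t^*$ by recursion on length, so that it commutes with all symbols other
than $f$ and
\[
f(t_i)^*=g_i(t_1^*,\dots,t_i^*).
\]
In $H$, replace the atoms $P(t_i,f(t_i))$ by $\top$, all other $P$-atoms by $\bot$,
and each remaining atom $R(\vec t\,)$ by $R(\vec t^{\,*})$. The result is still
propositionally inconsistent. Each of its members is a tautology, an instance of
the Skolem form of $\tau$, or a consequence of the instance at
$t_1^*,\dots,t_n^*$ of the Skolem form of $\Gamma^\theta_n$. Therefore
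$\tau\wedge\Gamma^\theta_n$ is refutable.\done

\sect{3.~GLOBAL REFLECTION WITHOUT CHOICE}

\noindent We begin with the lower bound; compare \cite[Corollary 8.4]{E}. It
rests on Feferman's observation \cite{F} that a theory proves reflection for each
individual derivation.

\hd{3.1.~Lemma.} \emph{$\CT^-[\KP]+\GRef_\WW$ proves $\GRef_{\REF(\WW)}$.
Consequently $\CT_*[\UU]\vdash\REF^\omega(\UU)$.}

\pf Work in the first theory. The \emph{shape} of a derivation is the number
coding the result of replacing its constants, in order of first occurrence, by
placeholders. Suppose $\REF(\WW)\vdash\sigma$. Then $\WW\vdash\rho\to\sigma$ for a
finite conjunction $\rho$ of reflection axioms. Obtain $\rho'(y)$ from $\rho$ by
restricting the provability predicate in the antecedent of each axiom to
derivations of shape $y$. Then $\WW\vdash(\forall y\in\omega\,\rho'(y))\to\sigma$.

For each $j\in\omega$ we have $\WW\vdash\rho'(\bar j)$. Indeed, $\WW$ proves that any
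derivation of shape $\bar j$ arises from one explicitly given derivation by
filling in the placeholders. Now repeat that derivation within $\WW$, with
variables for the placeholders. Each premise is either an axiom of $\WW$ or is
supplied by a Tarski biconditional for the relevant $\True_n$. This construction
is primitive recursive, so it is available in $\KP$.

Fix $k\in\omega$ and consider
\[
\nu:=\text{``$\dot k$ is a natural number''}\wedge
\forall y\in\dot k\bigvee_{i<k}y=\dot i .
\]
This sentence is true, since the instances of the disjunction at members of $k$
are logically valid. By the pigeonhole principle applied to
$\bar0,\dots,\bar k$, we have $\WW\vdash\nu\to\dot k\le\bar k$. Hence
$\WW\vdash\nu\to\forall y\in\dot k\,\rho'(y)$, and so $\T(\rho'(\dot i))$ for all
$i<k$. As $k$ was arbitrary, $\T(\forall y\in\omega\,\rho'(y))$, and therefore
$\T(\sigma)$.

By iteration, $\CT_*[\UU]$ proves $\GRef_{\REF^j(\UU)}$ for each $j\in\mathbb N$.
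The Tarski biconditionals give the second assertion.\done

\noindent For the upper bound we return to Kotlarski's idea \cite{Ko} of
iterating an infinitary rule finitely often. Here the rule has a premise for
every set, and each application costs one level of reflection.

\hd{3.2.~Lemma.} \emph{For each $\WW$ and $n\ge c$ there is $n'\ge n$ such that
$\KP$ proves: for every formula $\psi(v)$, possibly with constants,}
\[
\forall x\ \Box^\WW_n\psi(\dot x)\ \longrightarrow\
\Box^{\REF(\WW)}_{n'}\,\forall v\,\psi(v).
\]

\pf Let $H(y,w)$ be the $\Ls$-formula saying that $y$ is a unary formula and that
$\Box^\WW_n\,y(\dot z)$ holds for every pair $z$ with second component $w$. Take
$n'\ge n$ at least the depth of $H$.

Argue in $\KP$ and assume the antecedent. Write $\psi$ as
$\chi(v,\dot a_1,\dots,\dot a_k)$ with $\chi$ constant-free. Put
$a=\langle a_1,\dots,a_k\rangle$ and $\varphi=\chi^\flat$. If $z=\langle x,a\rangle$,
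then the sentence $\dot z=\langle\dot x,\dot a\rangle$ satisfies $\True_c$, so (S2)
gives $\Box^\WW_n\varphi(\dot z)$. Thus $H(\varphi,a)$ holds, and the sentence
$H(\dot\varphi,\dot a)$ satisfies $\True_{n'}$. From it we derive
$H(\bar\varphi,\dot a)$ by (S1), then $\forall v\,\varphi(\langle v,\dot a\rangle)$ by
the reflection axiom for $n$ and $\varphi$, and finally $\forall v\,\psi$ by
(S2).\done

\hd{3.3.~Theorem} ($\SEA$). \emph{Every $\Ls$-theorem of $\CT^+[\UU]$ is a theorem
of $\REF^\omega(\UU)$.}

\pf The \emph{negative reply} to $\sigma\in\Sent$ is $\neg\sigma$. If $\sigma$ is
$\exists v\,\psi$, its \emph{positive replies} are the sentences $\psi(\dot x)$.
Otherwise its only positive reply is $\sigma$. Let $\theta(z_1,z_2,z_3)$ say that
$y_i$ is a reply to $x_i$ whenever $x_i\in\Sent$, and that the conjunction $\eta$ of
these replies satisfies $\neg\Box_c^\UU\neg\eta$.

\medskip\noindent STEP 1. \emph{$\UU+A_\theta$ defines a predicate satisfying
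$\CT^+[\UU]$.} Let $\T(\sigma)$ mean that $\sigma\in\Sent$ and $P(\sigma,y)$ holds for
some positive reply $y$. Let $\sigma^\circ$ be $\sigma$ if $\T(\sigma)$, and
$\neg\sigma$ otherwise. Each $\sigma^\circ$ follows logically from some $y$ with
$P(\sigma,y)$. So any three sentences of the form $\sigma^\circ$ are jointly
consistent with $\UU$ and $\True_c$. This gives the clauses for atomic sentences,
$\neg$ and $\vee$, the implication $\T(\psi(\dot x))\to\T(\exists v\,\psi)$, and
$\Box^\UU_c\sigma\to\T(\sigma)$. If $\T(\exists v\,\psi)$, then
$P(\exists v\,\psi,\psi(\dot x))$ holds for some $x$. Then $\theta$ excludes
$P(\psi(\dot x),\neg\psi(\dot x))$, so $\T(\psi(\dot x))$.

\medskip\noindent STEP 2. \emph{$\REF^{n+1}(\UU)\vdash\Gamma^\theta_n$.} Let $k_0=c$,
and let $k_{j+1}$ be the number provided by Lemma 3.2 for $\REF^j(\UU)$ and $k_j$.
Write $C_j(\eta)$ for $\neg\Box^{\REF^j(\UU)}_{k_j}\neg\eta$. Then $\KP$ proves
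$C_{j+1}(\eta)\to C_j(\eta)$, and also
\[
C_{j+1}(\eta)\ \to\ \forall\sigma\in\Sent\ \exists y\,
\bigl(y\text{ is a reply to }\sigma\ \wedge\ C_j(\eta\wedge y)\bigr).\tag{$*$}
\]
To see $(*)$, note that $C_{j+1}(\eta\wedge\neg\sigma)$ or
$C_{j+1}(\eta\wedge\sigma)$ holds. The only case needing an argument is the second
one with $\sigma=\exists v\,\psi$. There the contrapositive of Lemma 3.2, applied
to $\neg(\eta\wedge\psi(v))$, gives an $x$ with $C_j(\eta\wedge\psi(\dot x))$.

Now $\REF^{n+1}(\UU)$ proves $C_n(\top)$. Apply $(*)$ successively to
$x_1,\dots,x_n$, leaving $\eta$ unchanged when $x_i\notin\Sent$. The conjunction of
the resulting replies satisfies $C_0$, which proves $\Gamma^\theta_n$.

\medskip By Step 1, the deduction theorem and Lemma 2.6, an $\Ls$-theorem of
$\CT^+[\UU]$ follows from $\UU+\Gamma_n^\theta$ for some $n$. By Step 2 it follows
from $\REF^{n+1}(\UU)$. The formulae and derivations of Step 2 are produced by $n$
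iterations of an elementary operation, so the argument goes through in
$\SEA$.\done

\noindent Lemmas 2.4 and 3.1 and Theorem 3.3 prove Theorem A for (a), (b)
and (c).

\sect{4.~TRUTH WHOSE SLICES ARE CLASSES}

\noindent $\GB$ is two-sorted G\"odel--Bernays class theory without any form of
choice. A formula is \emph{predicative} if it has no class quantifiers and does
not mention $\T$; class parameters are allowed. $\GB$ is finitely axiomatizable,
and it proves comprehension, collection and induction for predicative formulae.
We use the following known results; see \cite{Sh}, \cite{Pu1} and
\cite[Section 7]{Pu2}.

\hd{4.1.~Theorem.} \emph{$\SEA$ proves that $\GB$ is conservative over $\ZF$. If
$\ZF$ is consistent, then $\GB$ is not interpretable in $\ZF$, and no elementary
function bounds the lengths of shortest $\ZF$-proofs of $\Ls$-sentences in terms
of the lengths of their $\GB$-proofs.}

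\hd{4.2.~Definition.}
\begin{enumerate}
\item[\textbf{(a)}] The \emph{skeleton} $\sk(\sigma)\in\V_\omega$ of
$\sigma\in\Sent$ results from replacing every constant in $\sigma$ by
$\dot\varnothing$. For $x\notin\Sent$ put $\sk(x)=\varnothing$, which we assume is not
a sentence.
\item[\textbf{(b)}] A skeleton $s_0\vee s_1$ has \emph{children} $s_0,s_1$. Both
children of $\neg s_0$ are $s_0$, and both children of $\exists v\,\psi$ are
$\psi(\dot\varnothing)$. All other sets are childless.
\item[\textbf{(c)}] $\GBT$ is $\GB+\CT^-$ together with the axiom that each
\emph{slice} $T_s=\{x:\sk(x)=s\wedge\T(x)\}$ is a class. Comprehension is not
extended to $\T$.
\end{enumerate}

\noindent Observe that the compositional clause for $\sigma$ refers only to
$\sigma$ and to sentences whose skeletons are children of $\sk(\sigma)$. Also,
$\GBT\vdash\IR$. Indeed, for a fixed formula $\varphi$ the sentences
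$\varphi(\dot v,\dot x,\dot y)$ share one skeleton, so the triples that make
$\varphi$ true form a class. The compositional clauses reduce the truth of the
replacement axiom for $\varphi$ to replacement for this class.

The interpretation in part (a) below is that of \cite[Theorem 7.9]{E}.

\hd{4.3.~Lemma.} \emph{There are interpretations, leaving sets, membership between
sets, and $\T$ unchanged,}
\begin{enumerate}
\item[$(a)$] \emph{of $\GBT$ in $\CT^+[\ZF]$;}
\item[$(b)$] \emph{of $\GB$ in $\CT^-[\ZF]+\Coll$.}
\end{enumerate}

\pf Call a collection \emph{$\T$-definable} if it has the form
$\{x:\T(\varphi(\dot x))\}$ for a unary formula $\varphi$ with constants. In
$\CT^-[\ZF]$ these collections satisfy predicative comprehension. For let $\Phi$
be a standard predicative formula whose class parameters $X_i$ are given by
$\varphi_i$. Rename the variables of $\Phi$ to avoid those of the $\varphi_i$,
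replace set parameters by constants, and replace each $w\in X_i$ by
$\varphi_i(w)$. By induction on $\Phi$ in the metatheory, $\Phi$ holds exactly when
the resulting formula is true.

$(a)$ Take the $\T$-definable collections as classes. The substitution just
described turns replacement for a class into a theorem of $\ZF$, which is true.
Given a skeleton $s$, replace its $k$ occurrences of $\dot\varnothing$ by distinct
new variables to obtain $\chi(v,w_1,\dots,w_k)$, where $v$ is a dummy variable. By
(S2), for every $k$-tuple $a$,
\[
\T(\chi(\dot a_1,\dots,\dot a_k))\leftrightarrow
\T(\forall v\,\chi^\flat(\langle v,\dot a\rangle)).
\]
So the $k$-tuples that make $\chi$ true form a class, and $T_s$ is its image under
an $\Ls$-definable map.

$(b)$ Take as classes the $\T$-definable collections that meet every set in a set.
For comprehension, we show by induction on a predicative $\Phi(\vec x)$ with such
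parameters that $\{\vec x\in a^k:\Phi(\vec x)\}$ is a set for every $a$. The atomic
and Boolean cases are immediate. For $\exists y\,\Phi(\vec x,y)$, apply $\Coll$ to
$\Phi(\vec x,y)\vee\neg\exists y\,\Phi(\vec x,y)$. This gives a set containing a
witness for each $\vec x\in a^k$ that has one, and the induction hypothesis
applies. For replacement, let $F$ be a class function and $a$ a set. By $\Coll$,
$F[a]\subseteq b$ for some set $b$, so $F[a]$ is the range of the set
$F\cap(a\times b)$.\done

\hd{4.4.~Corollary.} \emph{If $\ZF$ is consistent, then $\CT^-[\ZF]+\Coll$ is not
interpretable in $\ZF$ and has non-elementary speed-up over $\ZF$, and $\EA$ does
not prove its conservativity over $\ZF$.}

\pf The interpretation of Lemma 4.3$(b)$ fixes $\Ls$-sentences and lengthens
proofs at most polynomially. So the first two assertions follow from Theorem 4.1.
The third follows from the second, since the provably total computable functions
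of $\EA$ are elementary.\done

\noindent The next proof is a finite version of the Enayat--Visser construction
\cite{EV}, with classes in place of truth values.

\hd{4.5.~Theorem} ($\SEA$). \emph{$\GBT$ is conservative over $\ZF$.}

\pf For a skeleton $s$ with children $s_0,s_1$, let $\mathrm{Op}_s(X_0,X_1)$ be the
class of sentences of skeleton $s$ that the compositional clause makes true when
$X_i$ is taken as the slice at $s_i$. For atomic $s$, let it be the class of true
atomic sentences of skeleton $s$. If $s$ is not a skeleton, let it be empty. This
definition is predicative, uniformly in $s$. Let
$\theta((s,X),(s_0,X_0),(s_1,X_1))$ say:
\begin{itemize}
\item if $s=s_0$, then $X=X_0$;
\item if $s$ is childless or has children $s_0,s_1$, then
$X=\mathrm{Op}_s(X_0,X_1)$.
\end{itemize}
In $\GB+A_\theta$, the formula $\exists X\,(P(\sk(x),X)\wedge x\in X)$ defines a
predicate satisfying $\GBT$. By Lemma 2.6 and Theorem 4.1, it suffices to prove
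each $\Gamma^\theta_n$ in $\GB$.

The \emph{distance} of $s$ from a finite set $S$ is the least number of
parent-to-child steps leading from a member of $S$ to $s$. Let $D(S,m)$ be the
finite set of points at distance at most $m$. An \emph{$m$-solution over $S$} is a
family $(X_s)_{s\in D(S,m)}$, coded by a class, that satisfies the equation
$X_s=\mathrm{Op}_s(X_{s_0},X_{s_1})$ at every $s$ of distance less than $m$. (For
childless $s$ the arguments are ignored.)

\medskip\noindent\textbf{Claim.} \emph{For each $m\in\mathbb N$ with $m\geq1$, $\GB$
proves: given an $(m+2^m)$-solution over $S$ and a set $s'$, there is an
$m$-solution over $S\cup\{s'\}$ that agrees with it on $S$.}

\medskip\noindent The set $E=D(\{s'\},m-1)$ has fewer than $2^m$ elements. So there
is $d$ with $m\le d\le m+2^m$ such that no member of $E$ has distance exactly $d$
from $S$. Keep the given classes on $D(S,d)$, and assign $\varnothing$ to points
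outside $D(S,d)\cup E$. Define $X_s$ for $s\in E\setminus D(S,d)$ by its equation, in
order of increasing depth. This takes fewer than $2^m$ uses of comprehension. The
equations at distance less than $d$ from $S$ involve only unchanged classes, and
by the choice of $d$ they include the equations at all points of $E\cap D(S,d)$. So
the equations hold throughout $D(S,m-1)\cup E$, which proves the Claim.

\medskip Put $m_n=1$ and $m_{i-1}=m_i+2^{m_i}$. Start with the empty solution. At
move $i$, use the Claim to obtain an $m_i$-solution over $\{x_1,\dots,x_i\}$, and
answer with $X_{x_i}$. Earlier answers are preserved, and the final $1$-solution
verifies the matrix of $\Gamma^\theta_n$. The length of this $\GB$-proof is
elementary in $m_0$, and $m_0$ is bounded by a tower of $2n$ twos. So the proof
can be constructed in $\SEA$.\done

\sect{5.~FORCING THE COLLECTION SCHEME}

\noindent We now force $\Coll$ over $\GBT$. Informally, we take a generic iterated
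ultrapower of the universe, with one step for each rational number. Iteration
along a linear order is familiar from Gaifman \cite{G}, and we treat the
quantifier ``for a proper class of $z$'' as in the end extension arguments of
Keisler and Morley \cite{KM} and Keisler \cite{Ke}. Extending a truth predicate one
slice at a time is the strategy of \cite[Section 10]{E}, which was inspired by
\cite{W}. Collection will hold because a condition that supplies a witness is
compatible with a copy of itself that supplies a witness below a prescribed step.

Items 5.1--5.6 take place in $\GBT$. Comprehension and induction are applied only
to predicative formulae. In particular, they are never applied to shortness or
to the forcing relation.

\hd{5.1.~Definitions and Basic Facts.} Let $\Omega$ be the class of all functions
$u:\mathbb Q\to\V$, and let $u[r:=z]$ be $u$ with its value at $r$ changed to $z$. A
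set $F\subseteq\mathbb Q$ \emph{supports} a class $X\subseteq\Omega$, or a class
function $f$ on $\Omega$, if membership of $u$ in $X$, or the value $f(u)$, depends
only on $u{\upharpoonright}F$. Put
\[
Q_rX:=\{u\in\Omega:\{z:u[r:=z]\in X\}\text{ is a proper class}\}.
\]
For finite $F=\{r_1<\dots<r_n\}$, put $Q_FX:=Q_{r_1}\cdots Q_{r_n}X$, provided that
some class codes the sequence of the $n+1$ stages of this computation. The stages
are unique, by induction.

A finite $F\subseteq\mathbb Q$ is \emph{short} if $Q_GX$ exists for all $X$ and all
$G$ with $|G|\le|F|$. Singletons are short, and so is any subset of $\mathbb Q$ no
larger than a short set. The union of two short sets is short: split $G$ into a
lower and an upper part of the appropriate sizes, and concatenate the two
computations.

The following hold for short $F$ and $G$. Properties (Q1)--(Q3) are immediate for
a single $Q_r$, and follow in general by induction along the coded stages.
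Property (Q4) follows by concatenation.
\begin{enumerate}
\item[(Q1)] $Q_F\varnothing=\varnothing$ and $Q_F(X\cup Y)=Q_FX\cup Q_FY$.
\item[(Q2)] If $Y$ has a support disjoint from $F$, then
$Q_F(X\cap Y)=(Q_FX)\cap Y$.
\item[(Q3)] If $G$ supports $X$, then $G\setminus F$ supports $Q_FX$, and
$Q_FX=Q_{F\cap G}X$.
\item[(Q4)] If $F<G$ (elementwise), then $Q_{F\cup G}X=Q_FQ_GX$.
\end{enumerate}
If $F$ is a short support of $X$, then by (Q3) the class $Q_FX$ is $\varnothing$ or
$\Omega$, independently of the choice of $F$. We call $X$ \emph{null} in the first
case and a \emph{condition} in the second. By (Q1), the null classes form an ideal
among the classes with short support, and $\Omega$ is a condition. From (Q3) and
(Q4) we get:
\begin{enumerate}
\item[(Q5)] If $F$ is a final segment of a short support of $X$, then $X$ is a
condition iff $Q_FX$ is.
\end{enumerate}

\hd{5.2.~Definition.} A \emph{name} is a class function $f:\Omega\to\V$ with a short
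support. We use three kinds of special names:
\[
\check x(u)=x,\qquad e_r(u)=\text{the first component of }u(r),\qquad
b_r(u)=\V_{\mathrm{rank}(u(r))},
\]
where $e_r(u)=\varnothing$ if $u(r)$ is not a pair. For predicative $\varphi$, put
$\val{\varphi(\vec f)}=\{u\in\Omega:\varphi(\vec f(u))\}$.

Conditions are ordered by inclusion. We define forcing by recursion in the
metatheory, for formulae without class quantifiers. Below, $R$ is $=$, $\in$, $\T$,
or membership in a given class, and $p,q$ range over conditions.
\begin{itemize}
\item $p\Vdash R(\vec f)$ iff the $q$ such that $R(\vec f(u))$ holds for all
$u\in q$ are dense below $p$.
\item $p\Vdash\neg\varphi$ iff no $q\subseteq p$ forces $\varphi$.
\item $p\Vdash\varphi\vee\psi$ iff the $q$ that force $\varphi$ or force $\psi$ are
dense below $p$.
\item $p\Vdash\exists x\,\varphi(x)$ iff the $q$ that force $\varphi(f)$ for some name
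$f$ are dense below $p$.
\end{itemize}
As for any partial order, forcing persists to smaller conditions, and whatever is
forced densely below $p$ is forced by $p$. Moreover, the formulae forced by $p$
include the equality axioms and are closed under classical logic. We say that
$\varphi$ \emph{is forced} if $\Omega\Vdash\varphi$.

\hd{5.3.~Lemma.} \emph{For each predicative $\varphi$, $p\Vdash\varphi(\vec f)$ iff
$p\setminus\val{\varphi(\vec f)}$ is null. In particular, an $\Ls$-sentence is forced
iff it holds.}

\pf We use induction on $\varphi$ in the metatheory. The atomic and Boolean cases
hold because the null classes form an ideal. Let
$X=\val{\exists x\,\varphi(x,\vec f)}$. If $p\setminus X$ is a condition, then by the
induction hypothesis nothing below it forces any $\varphi(g,\vec f)$, so
$p\nVdash\exists x\,\varphi$.

Suppose that $p\setminus X$ is null. Then the conditions $q\subseteq X$ are dense below
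$p$. Given such a $q$, choose $r$ above a common short support of $q$ and $\vec f$,
and put $q'=q\cap\val{\varphi(e_r,\vec f)}$. Every set is the first component of a
proper class of pairs, so $Q_rq'=q$. By (Q5), $q'$ is a condition, and it forces
$\varphi(e_r,\vec f)$.\done

\hd{5.4.~Lemma.} \emph{Let $f$ and $a$ be names, let $q\subseteq\val{f\in a}$ be a
condition, and let $G$ be a short support of $q$ and $f$.}
\begin{enumerate}
\item[$(a)$] \emph{If $r\notin G$ lies above a support of $a$, then
$q\cap\val{f=e_r}$ is a condition.}
\item[$(b)$] \emph{If $a$ is constant, then $q\cap\val{f=\check x}$ is a condition for
some $x$.}
\end{enumerate}

\pf $(a)$ For $X\subseteq\Omega$ put
\[
EX:=\{u:\exists x\in a(u)\ \ u[r:=\langle x,\varnothing\rangle]\in X\}.
\]
If $t>r$, then $Q_tEX=EQ_tX$. This is because $a(u)$ does not depend on $u(t)$, and
because a union of classes indexed by a set is proper iff one of the classes is
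proper.

Let $q'=q\cap\val{f=e_r}$, $G_1=\{t\in G:t>r\}$, and $Y=Q_{G_1}q'$. Since $Eq'=q$,
induction along the stages gives $EY=Q_{G_1}q$. The same induction shows that
membership of $u$ in $Y$ depends on $u(r)$ only through $e_r(u)$. Hence
$EY\subseteq Q_rY$, that is,
\[
Q_{G_1}q\subseteq Q_{\{r\}\cup G_1}q'.
\]
By (Q5) the left side is a condition. So the right side is one, and by (Q5) again
so is $q'$.

$(b)$ Run the same argument with $r<G$. Then $EY=Q_Gq=\Omega$, so $Y$ meets
$Z=\val{e_r=\check x}$ for some $x$. Since $q'\cap Z=q\cap\val{f=\check x}\cap Z$, (Q2)
gives $Y\cap Z=Q_G(q\cap\val{f=\check x})\cap Z$. Thus $Q_G(q\cap\val{f=\check x})$ is
nonempty.\done

\hd{5.5.~Lemma.} \emph{The axioms $\CT^-$ are forced. For each unary $\Ls$-formula
$\delta$, if $\forall x\,(\delta(x)\to\T(x))$ holds, then it is forced.}

\pf Each of these sentences is equivalent over $\ZF$ to one of the form
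$\forall x\,\Phi(x)$, where $\Phi$ applies $\T$ only to $x$ and to sentences whose
skeletons are children of $\sk(x)$. Let $f$ be a name and $p$ a condition. Apply
Lemma 5.4$(b)$ to $\sk\circ f$ and the constant name for $\V_\omega$. This gives a
condition $q\subseteq p$ on which $\sk(f(u))$ has a constant value $s$.

Let $S$ consist of $s$ and its children, and let $K$ be the union of the slices at
members of $S$. Then $K$ is a class. For every name $g$, the statements $\T(g(u))$
and $g(u)\in K$ agree at each $u\in\val{\sk(g)\in\check S}$. So the sentence
\[
\forall y\,\bigl(\sk(y)\in\check S\to(\T(y)\leftrightarrow y\in K)\bigr)
\]
is forced. Let $\Phi^K$ be $\Phi$ with $K$ in place of $\T$. It is predicative, and
$\Phi^K(f(u))$ holds for all $u\in q$. By Lemma 5.3, $q$ forces $\Phi^K(f)$, and $q$
forces that $\check S$ consists of $\sk(f)$ and its children. Hence
$q\Vdash\Phi(f)$.\done

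\hd{5.6.~Lemma.} \emph{For each $\Ls(\T)$-formula $\varphi(v,x,y)$, the following
sentence is forced:}
\[
\forall v\,\forall a\,\exists b\,\forall x\in a\,
\bigl(\exists y\,\varphi(v,x,y)\to\exists y\in b\,\varphi(v,x,y)\bigr).
\]

\pf An order automorphism $\pi$ of $\mathbb Q$ acts by $\pi u=u\circ\pi^{-1}$,
$\pi X=\{\pi u:u\in X\}$, and $(\pi f)(\pi u)=f(u)$. We have
$\pi Q_FX=Q_{\pi F}\pi X$, so $\pi$ permutes the conditions and the names. By
induction in the metatheory,
\[
p\Vdash\varphi(\vec f)\iff\pi p\Vdash\varphi(\pi\vec f).
\]
If $\pi$ fixes a support of a class or a name pointwise, then it fixes that class or
name.

Let $v,a$ be names with a common short support $F$, and fix a rational $t>F$. We
show that $b_t$ is as required. By density and Lemma 5.3, it suffices to prove the
following: if $p\subseteq\val{f\in a}$ and $p\Vdash\varphi(v,f,g)$, then some condition
below $p$ forces $g'\in b_t\wedge\varphi(v,f,g')$ for some name $g'$.

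\medskip\noindent STEP 1. Choose $r$ with $F<r<t$ outside a short support of $p$ and
$f$. By Lemma 5.4$(a)$, $q=p\cap\val{f=e_r}$ is a condition. It forces
$\varphi(v,e_r,g)$.

\medskip\noindent STEP 2. Let $G\supseteq F\cup\{r\}$ be a short support of $q$ and $g$.
Put $G_0=\{s\in G:s<t\}$ and $G_1=G\setminus G_0$. Choose an order automorphism $\pi$
that fixes $G_0$ pointwise and satisfies
\[
G_0<\pi G_1<t\le G_1 .
\]
Then $\pi$ fixes $v$ and $e_r$, so $\pi q\Vdash\varphi(v,e_r,\pi g)$.

\medskip\noindent STEP 3. The class $Z=Q_{G_1}q$ is a condition supported by $G_0$.
Hence $Z=\pi Z=Q_{\pi G_1}\pi q$. The support $G_0\cup\pi G_1$ of $\pi q$ is disjoint
from $G_1$. Two uses of (Q2) now give
\[
Q_{\pi G_1}Q_{G_1}(q\cap\pi q)=Q_{\pi G_1}(Z\cap\pi q)=Z.
\]
By (Q4) and (Q5), $q\cap\pi q$ is a condition. It lies below $p$ and forces
$\varphi(v,f,\pi g)$.

\medskip\noindent STEP 4. The name $\pi g$ has a short support below $t$. For each
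$u$, the $z$ with $(\pi g)(u)\notin\V_{\mathrm{rank}(z)}$ form a set. Hence
$Q_t\val{\pi g\notin b_t}=\varnothing$. By (Q5) and Lemma 5.3, $\pi g\in b_t$ is forced.
So we may take $g'=\pi g$.\done

\hd{5.7.~Theorem} ($\EA$). \emph{Let $\Delta$ be a sentence
$\forall x\,(\delta(x)\to\T(x))$, where $\delta$ is an $\Ls$-formula. Every $\Ls$-theorem
of $\CT^-[\ZF]+\Delta+\Coll$ is a theorem of $\GBT+\Delta$.}

\pf Consider a derivation of an $\Ls$-sentence $\sigma$. By Lemmas 5.3, 5.5 and 5.6,
$\GBT+\Delta$ proves that each axiom used in it is forced. Following the derivation
line by line, it proves that $\sigma$ is forced, and hence it proves $\sigma$ by Lemma
5.3. The only metatheoretic recursions involved are on subformulae and on the
lines of the derivation, and each step adds an instance of one of finitely many
proof templates. So the transformation is elementary, and $\EA$ verifies it.\done

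\hd{5.8.~Proof of Theorems A and B.} For Theorem A it remains to treat (d). Let
$\UU$ extend $\ZF$, and suppose that $\CT^+[\UU]+\Coll$ proves an $\Ls$-sentence
$\sigma$. Let $\upsilon$ be the conjunction of the axioms of $\UU$ that are used, and
let $\Delta$ be $\forall x\,(\Box^\UU_cx\to\T(x))$. By Theorem 5.7, $\GBT+\Delta$ proves
$\upsilon\to\sigma$. By Lemma 4.3$(a)$, $\CT^+[\UU]$ proves $\sigma$. In view of Lemma
2.4, this reduces (d) to (c).

For Theorem B, apply Theorem 5.7 with $\Delta=\IR$, which is provable in $\GBT$, and
then apply Theorem 4.5. The remaining assertions are Corollary 4.4.\done

\sect{6.~WELL-FOUNDED MODELS}

\noindent In this section the metatheory is $\ZFC$, and $\mathrm{ED}(\mathcal N)$ is
the elementary diagram of $\mathcal N$. If $\mathcal N$ is an $\omega$-model of $\ZFC$,
then $(\mathcal N,\mathrm{ED}(\mathcal N))$ satisfies $\CT^+[\ZFC]+\mathsf{Ind}(\T)$,
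since its formulae and derivations are really finite.

\hd{6.1.~Lemma.} \emph{Let $M$ be a countable transitive model of $\ZFC$, let
$\lambda>\omega$ be a limit ordinal in $M$, and put $b=\V_\lambda^M$. Let $\sigma$ be a
sentence with constants from $b$ that holds in $M$. There is a countable
$\omega$-model $\mathcal N$ of $\ZFC+\sigma$ that end extends $(b,\in)$ and satisfies
$\mathrm{ED}(\mathcal N)\cap a\in b$ for all $a\in b$.}

\pf All sentences in this proof have their constants in $b$. Within $M$, form a
tree as follows. A node of level $k$ is a set of sentences that contains every
member of $\ZFC+\sigma$ of depth at most $k$ and that, for some $\beta>\lambda$,
consists exactly of the sentences of depth at most $k$ true in $(\V_\beta,\in)$. The
predecessors of a node are its restrictions to smaller depths. This tree is a set
in $M$.

Up to renaming variables, there are only finitely many constant-free formulae of
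depth at most $k$. So by the reflection theorem in $M$, the sentences of depth at
most $k$ that are true in $M$ form a node. Thus the tree has an infinite branch in
the real world. It must also have one in $M$: otherwise $M$, which satisfies
choice, would contain an ordinal ranking of the tree.

Let $s\in M$ be the union of such a branch. It is a complete consistent theory
containing $\ZFC+\sigma$, the atomic diagram of $b$, and the statement that
$\dot\omega$ is the least infinite ordinal. Suppose that $a\in b$ and
$(\exists x\in\dot a\ \varphi(x))\in s$. Up to the depth of this sentence, $s$ agrees
with some transitive structure $\V_\beta^M$. So $\varphi(\dot d)\in s$ for some
$d\in a$. By the Omitting Types Theorem, $s$ has a countable model $\mathcal N$ that
omits all the types
\[
\{x\in\dot a\}\cup\{x\ne\dot d:d\in a\}\qquad(a\in b).
\]
Then $\mathcal N$ end extends $b$ and is an $\omega$-model. For $a\in b$, the set
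$\mathrm{ED}(\mathcal N)\cap a=s\cap a$ is a subset of $a$ lying in $M$, so it belongs
to $b$.\done

\noindent Let $\mathsf{DefSep}(\T)$ be the scheme which says, for each
parameter-free unary $\Ls$-formula $\psi$, that if $a$ is the unique set satisfying
$\psi$, then $\T\cap a$ is a set. Its instance for $a=\V_\omega$ implies
$\mathrm{Th}(\V,\in)\in\V$, that is, the true constant-free sentences form a set.

\hd{6.2.~Theorem.} \emph{If $\ZF$ has a well-founded model, then the following
theory is consistent:}
\[
\CT^+[\ZFC]+\mathsf{Ind}(\T)+\Coll+\mathsf{DefSep}(\T)+
\text{``$\ZF$ has no well-founded model''}.
\]

\pf Let $M$ be the minimal transitive model of $\ZF$. It is countable, and it
satisfies $\ZFC$ and ``$\ZF$ has no well-founded model''. By compactness it suffices
to handle the instances of $\mathsf{DefSep}(\T)$ for finitely many formulae $\psi_i$.
Choose $\lambda$ so that $b=\V_\lambda^M$ contains each set $a_i$ that is defined in $M$
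by some $\psi_i$. Let $\sigma$ say that $\ZF$ has no well-founded model and, for each
$i$, that $\psi_i$ defines $\dot a_i$ or that $\psi_i$ has no unique solution, whichever
holds in $M$. Take $\mathcal N$ from Lemma 6.1.

By the Keisler--Morley theorem \cite{KM} (see \cite[Theorem 10.1]{E}), $\mathcal N$ has
an elementary end extension $\mathcal N'$ of size $\aleph_1$ in which every element has
countably many members. Every countable subset of $\mathcal N'$ has bounded rank, so
every expansion of $\mathcal N'$ satisfies collection. Also, $\mathcal N'$ is an
$\omega$-model of $\ZFC+\sigma$, and
$\mathrm{ED}(\mathcal N')\cap a_i=\mathrm{ED}(\mathcal N)\cap a_i\in b$. Thus
$(\mathcal N',\mathrm{ED}(\mathcal N'))$ is the required model.\done

\hd{6.3.~Proof of Theorem C.} Let $\mathsf S=\CT_*[\ZF]+[\mathrm{Th}(\V,\in)\in\V]$.
Provably in $\ZF$, if $\ZF$ has a well-founded model, then it has one in $\mathrm L$.
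In that case Theorem 6.2, applied in $\mathrm L$, yields the arithmetical statement
$\mathrm{Con}(\mathsf S)$. So if $\mathsf S$ proves that $\ZF$ has a well-founded model,
then $\mathsf S\vdash\mathrm{Con}(\mathsf S)$, and $\mathsf S$ is inconsistent by G\"odel's
second incompleteness theorem.\done

\sect{7.~QUESTIONS}

\noindent Lemma 5.5 depends on the skeletons forming a set, so that the forcing
adds no new ones. This fails in arithmetic.

\hd{7.1.~Question.} \emph{Can the method of Section 5 be adapted to prove in $\SEA$
that $\CT^-[\mathsf{PA}]+\Coll$ is conservative over $\mathsf{PA}$?}

\medskip\noindent Theorem 6.2 and \cite[Theorem 9.7]{E} show that separation for
$\T$ over arbitrary sets has set-theoretical consequences that separation over
definable sets lacks.

\hd{7.2.~Question.} \emph{Is there an iterated reflection principle that
axiomatizes the $\Ls$-consequences of $\CT^+[\ZF]+\forall a\,(\T\cap a\in\V)$?}

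\end{document}
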